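\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\cO{\mathcal O}
\newcommand\cJ{\mathcal J}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\eps{\varepsilon}
\newcommand\rel{\mathrm{rel}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

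\title{Counting spectral numbers of isolated singularities:\\ K.~Saito's limit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983, K.~Saito asked when the spectra of isolated hypersurface singularities in $n$ variables approach the distribution of a sum of $n$ independent uniform random variables.
We answer this for arbitrary sequences of singularities in every dimension.
Convergence holds if and only if the multiplicity of the ideal of first and second partial derivatives is asymptotic to the Milnor number.
We also bound the distance of any given spectrum to Saito's distribution from above and from below.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The spectrum of an isolated hypersurface singularity $f\colon(\CC^n,0)\to(\CC,0)$ consists of $\mu$ rational numbers in the interval $(0,n)$, where $\mu$ is the Milnor number.
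It records the monodromy and the Hodge filtration on the cohomology of the Milnor fiber~\cite{Ste77}.
K.~Saito~\cite{Sai83} proposed to view it as a probability distribution and to compare it with the sum $S_n$ of $n$ independent random variables, each uniform on $[0,1]$.
He raised the problem of finding the limiting processes under which the spectrum converges to~$S_n$; see~\cite{AS22,EF25} for recent accounts.

So far, convergence was known for families in which the spectrum has an explicit formula.
Saito proved it for weighted homogeneous singularities with weights tending to zero, and for irreducible plane curves whose last Puiseux denominator tends to infinity.
Almir\'on and Schulze~\cite{AS22} proved it for Newton nondegenerate singularities when a fixed Newton diagram is dilated.
Alberich-Carrami\~nana, \`Alvarez Montaner and G\'omez-L\'opez~\cite{AAG} characterized convergence for irreducible plane curves.
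A related line of work concerns the moments of the spectrum, for which we refer to~\cite{Her01,BH20,BKL26}.

In this paper we solve the problem without any hypothesis on the singularities.
The Milnor number is the Hilbert--Samuel multiplicity of the ideal of first derivatives of~$f$.
Let $\mu_2$ be the multiplicity of the ideal of first and second derivatives.
We show that
\[
  \text{the spectra converge to } S_n \quad\Longleftrightarrow\quad \mu_2/\mu\longrightarrow 1 .
\]
To our knowledge, no criterion for general sequences was available before, even for $n=2$.

\medskip

Our starting point is the work of Kahle and Stump~\cite{KS} on Coxeter groups, which builds on Bender~\cite{Ben73}.
They read a product of $z$-integers $[d]_z=1+z+\dots+z^{d-1}$ as a sum of independent uniform variables, and so determine exactly which sequences of groups obey a limit theorem.
The generating function of a spectrum does not factor in general.
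However, after reduction to characteristic~$p$, the quotient by the $q$-th Frobenius power of the Jacobian ideal always has the Hilbert series $\mu\cdot[q]_z^n$.
We transport this product formula to the spectrum through an intermediate distribution defined by multiplier ideals.
That distribution stochastically dominates both $S_n$ and the spectrum, so an estimate of its mean controls the distance between the two.

\medskip

Section~\ref{sec:prob} fixes notation and states the results that we quote.
Section~\ref{sec:jump} treats the intermediate \emph{jumping distribution}.
In Section~\ref{sec:spec} we compare it with the \emph{spectral distribution} and bound the distance to $S_n$ from above.
The lower bound and the limit theorem, Theorem~\ref{thm:limit}, are in Section~\ref{sec:limits}.

\section{Probability distributions from singularities}
\label{sec:prob}

Let $n\ge2$ and let $\cO=\CC\{x_1,\dots,x_n\}$, with maximal ideal $\fm$.
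A \emph{singularity} is a germ $f\in\fm^2$ with an isolated critical point.
The ideals
\[
  I_1=(\partial_if\mid 1\le i\le n),\qquad I_2=I_1+(\partial_i\partial_jf\mid 1\le i,j\le n)
\]
do not depend on the coordinates, and $\mu=\dim\cO/I_1$.
Let $M_f$ be the Milnor fiber.
The \emph{spectrum} $\alpha_1\le\dots\le\alpha_\mu$ contains a number $\alpha$ with multiplicity
\[
  \dim \operatorname{Gr}_F^{\lfloor n-\alpha\rfloor}H^{n-1}(M_f,\CC)_{\exp(-2\pi i\alpha)} ,
\]
where the subscript denotes a generalized eigenspace of the monodromy.
One has $0<\alpha_i<n$ and $\alpha_i+\alpha_{\mu+1-i}=n$, see~\cite{Ste77}.
The \emph{spectral distribution} is the law of the random variable $X_f=\alpha_i$, with $i$ chosen uniformly.
Both $X_f$ and $S_n$ have mean $n/2$, and $\Prob(S_n\le c)=c^n/n!$ for $0\le c\le1$.
We compare random variables by the Wasserstein distance
\[
  \dist(X,X')=\int_\RR\big|\Prob(X\le c)-\Prob(X'\le c)\big|\,dc .
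\]
It equals the minimum of $\E|X-X'|$ over all couplings, and convergence in this distance implies convergence in distribution.

\medskip

We write $e(\fa)$ for the Hilbert--Samuel multiplicity of an $\fm$-primary ideal and set $e(\cO)=0$.
A \emph{parameter ideal} is an $\fm$-primary ideal with $n$ generators.
We use the following standard facts~\cite{HS06}.
The multiplicity reverses inclusions, depends only on the integral closure, and satisfies $e(\fa^k)=k^ne(\fa)$.
For a parameter ideal it is the colength, and for a monomial ideal it is $n!$ times the volume under the Newton boundary.
Every $\fm$-primary ideal contains a parameter ideal of the same multiplicity.

Let $\fq=(g_1,\dots,g_n)$ be a parameter ideal of colength~$m$, and let $\Delta=\det(\partial_jg_i)$.
The map $g\colon(\CC^n,0)\to(\CC^n,0)$ makes $\cO$ a free module of rank $m$ over $\CC\{y_1,\dots,y_n\}$.
The determinant of multiplication by $\Delta$ on this module is the \emph{discriminant}
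\[
  D(y)=\prod_{p\in g^{-1}(y)}\Delta(p).
\]
Let $h(g)$ be its order of vanishing at the origin.
Restricting $D$ to a general line gives
\begin{equation}\label{eq:h}
  h(g)=\dim\cO/(g_1',\dots,g_{n-1}',\Delta),
\end{equation}
where the $g_i'$ are general linear combinations of $g_1,\dots,g_n$.
For the gradient of a singularity we write $h=h(\nabla f)$.
This is the intersection number of the Hessian of $f$ with a general polar curve.
With $\mu_2=e(I_2)$, our two invariants are
\begin{equation}\label{eq:invariants}
  \eps(f)=n-\frac{h}{\mu},\qquad \eta(f)=1-\frac{\mu_2}{\mu}.
\end{equation}
Since $I_1\subseteq I_2$, we have $0\le\eta(f)\le1$.

\subsection{Multiplier ideals}

For a nonzero ideal $\fa=(g_1,\dots,g_r)$ and $c\ge0$, the \emph{multiplier ideal} $\cJ(\fa^c)$ consists of all $b\in\cO$ for which $|b|^2/|g|^{2c}$ is integrable near~$0$.
If $\pi\colon Y\to(\CC^n,0)$ is a log resolution with $\fa\cO_Y=\cO_Y(-G)$ and relative canonical divisor $K_\pi$, then
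\begin{equation}\label{eq:vanishing}
  \pi_*\cO_Y(K_\pi-\lfloor cG\rfloor)=\cJ(\fa^c),\qquad R^i\pi_*\cO_Y(K_\pi-\lfloor cG\rfloor)=0\quad(i>0),
\end{equation}
see~\cite[Sections~9.3.D and~9.4.A]{Laz04}.
Here and below, direct images stand for their stalks at~$0$.
Results on algebraic varieties apply to our germs, because $\fm$-primary ideals are generated by polynomials and a singularity is a polynomial in suitable coordinates.

For an ideal $\fb$ in characteristic $p$ and a power $q$ of $p$, let $\fb^{[q]}$ be the ideal generated by the $q$-th powers of its elements.
The next statement combines the theorem that multiplier ideals reduce to test ideals~\cite[Theorem~6.8]{HY03} with the description of test ideals in~\cite[Section~2]{BMS08}.

\begin{theorem}\label{thm:HY}
Let $\fa\subseteq\CC[x_1,\dots,x_n]$ be a nonzero ideal, let $c>0$ be rational, and let $\fb=\cJ(\fa^c)$.
Choose models of $\fa$ and $\fb$ over a finitely generated subring $A\subset\CC$.
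Then at every closed point of some dense open subset of $\operatorname{Spec}A$, with residue field $\kappa$ of characteristic $p$, the reductions satisfy
\[
  \fa_\kappa^{\lceil cq\rceil}\subseteq\fb_\kappa^{[q]}\quad\text{for all powers $q$ of $p$.}
\]
\end{theorem}

Multiplier ideals also describe the spectral numbers below~$1$.
This goes back to Varchenko, and we use it in the form proved by Budur~\cite{Bud03}.

\begin{theorem}\label{thm:Budur}
For a singularity $f$ and $0\le c<1$, one has $\#\{i\mid\alpha_i\le c\}=\dim\cO/\cJ(f^c)$.
\end{theorem}

\subsection{The spectrum on a resolution}
\label{sec:resolution}

Let $0\ne f\in\fm$ be defined on a small ball $B$.
Let $\pi\colon Y\to B$ be a projective morphism from a manifold which is an isomorphism over $B\setminus\{0\}$, and assume that the reduced fiber $E=\pi^{-1}(0)=\sum_iE_i$ is a divisor.
Write the divisor of $f\circ\pi$ as $N+T$, where $N=\sum_iN_iE_i$ and $T$ is the strict transform.
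We call $\pi$ \emph{adapted} to $f$ if $E+T$ is a reduced divisor with simple normal crossings.
Every singularity has an adapted resolution, by Hironaka's theorem.
Set
\[
  \Omega^r_\rel=\Omega^r_Y(\log(E+T))\Big/\tfrac{df}{f}\wedge\Omega_Y^{r-1}(\log(E+T)),
\]
and let $E_\alpha$ be the reduced union of those $E_i$ for which $\alpha N_i\in\ZZ$.

\begin{theorem}[Steenbrink]\label{thm:Steenbrink}
Let $\pi$ be adapted to a singularity $f$.
For $0<\alpha<n$, write $n-\alpha=r+\beta$ with $r\in\ZZ$ and $0\le\beta<1$.
The multiplicity of $\alpha$ in the spectrum is
\[
  \dim H^{n-1-r}\big(E_\alpha,\ \Omega^r_\rel(\lfloor\beta N\rfloor)|_{E_\alpha}\big).
\]
\end{theorem}

In~\cite{Ste77,Ste83} this is formulated on a cyclic cover, and we recall the translation.
Let $l$ be a common multiple of the $N_i$, let $\rho\colon\tilde Y\to Y$ be the normalization of the cover $\tau^l=f$, and let $\tilde E$ be the reduced preimage of~$E$.
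The relative logarithmic $r$-forms on $\tilde Y$ are $\rho^*\Omega^r_\rel$, and
\[
  \operatorname{Gr}_F^rH^{n-1}(M_f)\cong H^{n-1-r}(\tilde E,\rho^*\Omega^r_\rel|_{\tilde E}).
\]
The semisimple part of the monodromy acts by a deck transformation.
Its eigenspaces come from the decomposition $\rho_*\cO_{\tilde E}=\bigoplus_{j=0}^{l-1}\tau^j\cO_Y(\lfloor jN/l\rfloor)|_{E_{j/l}}$, and $\alpha$ corresponds to $j/l=\beta$.

\begin{lemma}\label{lem:df}
Let $\pi$ be adapted to $f$. After shrinking $B$, the following hold.
\begin{enumerate}[(a)]
\item The form $df$ is a nowhere vanishing section of $\Omega_Y^1(\log E)(-N)$.
\item $\cO_Y(-N)\subseteq I_1\cO_Y$.
\item $\Omega_Y^r(\log E)\big/df\wedge\Omega_Y^{r-1}(\log E)(N)\cong\Omega^r_\rel$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $E$ choose coordinates in which $E=\{y_1\cdots y_s=0\}$ and $f$ equals $u=y_1^{N_1}\cdots y_s^{N_s}$ or, at a point of $T$, equals $uy_n$ with $s<n$.
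Put $\theta=\sum_{i\le s}N_i\,dy_i/y_i$.
Then $df/u$ is $\theta$ or $y_n\theta+dy_n$.
Since all $N_i$ are positive, this proves~(a).

By (a), the coefficients of $df$ in a basis of $\Omega^1_Y(\log E)$ generate $\cO_Y(-N)$.
They lie in $I_1\cO_Y$ because $df=\sum_i(\partial_if)\,\pi^*dx_i$. This proves~(b).

For $r=1$, both sides of (c) are locally free of rank $n-1$.
The natural map between them is surjective, since $dy_n/y_n=-\theta$ in $\Omega^1_\rel$ at points of $T$.
It is therefore an isomorphism, and taking exterior powers gives~(c).
\end{proof}

\section{The jumping distribution}
\label{sec:jump}

Let $\fq=(g_1,\dots,g_n)$ be a parameter ideal of colength $m$.
The ideals $\cJ(\fq^c)$ induce a decreasing, right-continuous filtration of $\cO/\fq$, which is everything for small $c$ and zero for large~$c$.
Let $0<\gamma_1\le\dots\le\gamma_m$ be its jumps, counted with multiplicity.
The \emph{jumping distribution} is the law of $Z_\fq=\gamma_i$, with $i$ chosen uniformly. Thus
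\[
  \Prob(Z_\fq\le c)=\frac1m\dim\cO/\big(\fq+\cJ(\fq^c)\big)\qquad(c\ge0).
\]

\begin{theorem}\label{thm:jump}
For all $c\in\RR$, the jumping distribution satisfies
\[
  \Prob(Z_\fq\le c)\le\Prob(S_n\le c),\qquad\text{and}\qquad \E(Z_\fq)\le n-\frac{h(g)}{2m}.
\]
\end{theorem}

For small $c$, the first inequality takes the following form.

\begin{corollary}\label{cor:colength}
If $\fa$ has finite colength and $0\le c\le1$, then $\dim\cO/\cJ(\fa^c)\le e(\fa)\,c^n/n!$.
\end{corollary}

\begin{proof}
We may assume $\fa\ne\cO$. Choose a parameter ideal $\fq\subseteq\fa$ of colength $e(\fa)$.
The functions $|g_i|^2/|g|^{2c}$ are bounded near $0$, so $\fq\subseteq\cJ(\fq^c)\subseteq\cJ(\fa^c)$.
Now apply Theorem~\ref{thm:jump}.
\end{proof}

We prove the two parts of Theorem~\ref{thm:jump} as separate propositions.
The first uses the product formula.
Counts of this kind are familiar in Hilbert--Kunz theory, see~\cite{WY05}.

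\begin{proposition}\label{prop:Frobenius}
One has $\Prob(Z_\fq\le c)\le\Prob(S_n\le c)$ for all $c$.
\end{proposition}

\begin{proof}
By right-continuity we may assume that $c$ is positive and rational.
Changing the $g_i$ modulo $\fm\fq$, we may assume that they are polynomials.
Apply Theorem~\ref{thm:HY} to $\fa=\fq\cap\CC[x]$, choose a general closed point of $\operatorname{Spec}A$, and localize at the origin.
This gives a regular local ring $R=\kappa[x]_{(x)}$ and ideals $\bar\fq=(\bar g_1,\dots,\bar g_n)$ and $\bar\fb$ with $\bar\fq^{\lceil cq\rceil}\subseteq\bar\fb^{[q]}$.
Write $\ell$ for length. By generic freeness,
\[
  \ell(R/\bar\fq)=m,\qquad \ell\big(R/(\bar\fq+\bar\fb)\big)=m\Prob(Z_\fq\le c).
\]
Since the Frobenius map of $R$ is flat, passing to the $q$-th Frobenius power multiplies colengths by $q^n$. Hence
\begin{equation}\label{eq:Frobenius}
  q^nm\Prob(Z_\fq\le c)=\ell\big(R/(\bar\fq^{[q]}+\bar\fb^{[q]})\big)\le\ell\big(R/(\bar\fq^{[q]}+\bar\fq^{\lceil cq\rceil})\big).
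\end{equation}

The graded ring of $R/\bar\fq^{[q]}$ for the $\bar\fq$-adic filtration is a quotient of
\[
  (R/\bar\fq)[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q).
\]
Both rings have length $mq^n$, so they coincide, and their Hilbert series is $m\cdot[q]_z^n$.
The right-hand side of~\eqref{eq:Frobenius} is the sum of the coefficients of this series in degrees less than $cq$.
Dividing by $q^nm$ yields
\[
  \Prob(Z_\fq\le c)\le\Prob(U_1+\dots+U_n<cq),
\]
where the $U_i$ are independent and uniform on $\{0,\dots,q-1\}$.
As $q\to\infty$, the variable $(U_1+\dots+U_n)/q$ converges in distribution to $S_n$, which has no atoms.
\end{proof}

\begin{proposition}\label{prop:mean}
One has $\E(Z_\fq)\le n-h(g)/(2m)$.
\end{proposition}

\begin{proof}
Choose $b_1,\dots,b_m\in\cO$ whose classes form a basis of $\cO/\fq$ adapted to the filtration, so that $b_i\in\cJ(\fq^c)$ for all $c<\gamma_i$.
Fix $0\le c_i<\gamma_i$.
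Take a finite representative $g\colon U\to V$ of degree $m$, so small that each $|b_i|^2/|g|^{2c_i}$ is integrable on~$U$.
For $y\in V$ with $D(y)\ne0$, let $p_1,\dots,p_m$ be its preimages and put
\[
  \psi_i(y)=\sum_{j=1}^m\Big|\frac{b_i(p_j)}{\Delta(p_j)}\Big|^2,\qquad P_{ik}(y)=\sum_{j=1}^m\frac{b_i(p_j)\,b_k(p_j)}{\Delta(p_j)}.
\]
The real Jacobian of $g$ is $|\Delta|^2$, so a change of variables gives
\begin{equation}\label{eq:integrable}
  \int_V\frac{\psi_i(y)}{|y|^{2c_i}}=\int_U\frac{|b_i|^2}{|g|^{2c_i}}<\infty .
\end{equation}

The functions $P_{ik}$ extend holomorphically to $V$, and $P(0)$ is the matrix of the Grothendieck residue pairing on $\cO/\fq$.
This pairing is nondegenerate by local duality~\cite[Chapter~5, Section~1]{GH78}, so $\det P(0)\ne0$.
From the definition, $\det P=\det(b_i(p_j))^2/D$.
Hadamard's inequality now shows that, for small $y$ and some $C>0$,
\[
  \prod_{i=1}^m\psi_i(y)\ \ge\ \Big|\det\Big(\frac{b_i(p_j)}{\Delta(p_j)}\Big)\Big|^2=\frac{|\det P(y)|}{|D(y)|}\ \ge\ C\,|y|^{-h(g)}.
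\]
Put $\bar c=\frac1m\sum_ic_i$.
The inequality of arithmetic and geometric means gives
\[
  \frac1m\sum_{i=1}^m\frac{\psi_i(y)}{|y|^{2c_i}}\ \ge\ C^{1/m}\,|y|^{-2\bar c-h(g)/m}.
\]
By~\eqref{eq:integrable}, the right-hand side is integrable near $0\in\CC^n$.
Therefore $2\bar c+h(g)/m<2n$, and the claim follows as $c_i\to\gamma_i$.
\end{proof}

\section{The spectral distribution}
\label{sec:spec}

\begin{theorem}\label{thm:upper}
Every singularity $f$ in $n$ variables satisfies
\[
  \dist(X_f,S_n)\ \le\ \eps(f)\ \le\ n\,\eta(f).
\]
\end{theorem}

The bound can be evaluated without computing any spectral numbers.

\begin{corollary}\label{cor:explicit}
The following estimates hold.
\begin{enumerate}[(a)]
\item If $f$ is weighted homogeneous of degree $1$ with weights $0<w_i\le w\le1/2$, then
\[ \dist(X_f,S_n)\le2n^2w. \]
\item Let $f$ be convenient and Newton nondegenerate. Let $V_n$ be the volume of the region under its Newton boundary, and let $V_{n-1}$ be the total $(n-1)$-dimensional volume of the intersections of this region with the coordinate hyperplanes. Then
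\[ \dist(X_f,S_n)\le2n\,V_{n-1}/V_n. \]
\item Let $\fa$ be any $\fm$-primary ideal, let $k\ge2$, and let $f$ be a general linear combination of generators of $\fa^k$. Then
\[ \dist(X_f,S_n)\le2n^2/k. \]
\end{enumerate}
\end{corollary}

Part (a) recovers Saito's theorem on weighted homogeneous singularities.
Part (b) extends the theorem of Almir\'on and Schulze from the dilates of one diagram to all sequences of diagrams with $V_{n-1}/V_n\to0$.
Part (c) needs no nondegeneracy, and its bound does not depend on~$\fa$.

\medskip

The proof of Theorem~\ref{thm:upper} rests on the following comparison.
It says that $\alpha_i\le\gamma_i$ for all~$i$, where the $\gamma_i$ are the jumps for the Jacobian ideal.
We obtain it by embedding a complex of logarithmic forms, filtered in the manner of Yu~\cite{Yu14}, into a variant of the Skoda complex~\cite[Section~9.6]{Laz04}.

\begin{proposition}\label{prop:compare}
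One has $\Prob(Z_{I_1}\le c)\le\Prob(X_f\le c)$ for all $c$.
\end{proposition}

\begin{proof}
We may assume $0\le c<n$.
Choose $\pi$ adapted to $f$ such that $I_1\cO_Y=\cO_Y(-G)$ is invertible.
Lemma~\ref{lem:df}(b) gives $G\le N$.
Write $s_+=\max(s,0)$ and define, for $0\le j\le n$,
\begin{align*}
  \cC_c^j&=\Omega_Y^j(\log E)\big(-E-\lfloor(c-n+j)_+N\rfloor\big),\\
  \cK_c^j&=\pi^*\Omega_B^j\big(K_\pi-\lfloor(c-n+j)_+G\rfloor\big).
\end{align*}
We regard these as sheaves of meromorphic $j$-forms on $Y$.
The form $df$ is a section of both $\Omega^1_Y(\log E)(-N)$ and $\pi^*\Omega^1_B(-G)$.
Moreover, $\lfloor(s+1)_+L\rfloor\le\lfloor s_+L\rfloor+L$ for every effective integral divisor $L$.
Hence $\cC_c$ and $\cK_c$ are complexes with differential $df\wedge$, and they decrease with~$c$.

Let $\omega$ be a local section of $\Omega_Y^j(\log E)(-E)$.
Its product with any $n-j$ of the forms $dx_i$ lies in $\Omega_Y^n=\pi^*\Omega^n_B(K_\pi)$.
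So the coefficients of $\omega$ in the standard basis of $\pi^*\Omega_B^j$ lie in $\cO_Y(K_\pi)$.
Together with $G\le N$, this shows $\cC_c\subseteq\cK_c$.
We obtain a commutative diagram
\[
\begin{array}{ccc}
  R^n\pi_*\cC_c&\xrightarrow{\ \iota\ }&R^n\pi_*\cC_0\\[2pt]
  \big\downarrow&&\phantom{\scriptstyle\varphi}\big\downarrow{\scriptstyle\varphi}\\[2pt]
  R^n\pi_*\cK_c&\longrightarrow&R^n\pi_*\cK_0 .
\end{array}
\]
By~\eqref{eq:vanishing} and the projection formula, the terms of $\cK_c$ have no higher direct images.
Thus $R^n\pi_*\cK_c$ is the top cohomology of $\pi_*\cK_c$, namely $\cJ(I_1^c)\big/I_1\cJ(I_1^{(c-1)_+})$.
In particular $R^n\pi_*\cK_0=\cO/I_1$, and the lower arrow has image $(I_1+\cJ(I_1^c))/I_1$.

The map $\varphi$ is surjective.
Indeed, $\cC_0^n=\cK_0^n=\Omega^n_Y$, and the composition of $\cO=\pi_*\Omega_Y^n\to R^n\pi_*\cC_0$ with $\varphi$ is the projection onto $\cO/I_1$.
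It follows that $\cO/(I_1+\cJ(I_1^c))$ is a quotient of the cokernel of $\iota$.
That cokernel embeds into $R^n\pi_*(\cC_0/\cC_c)$.
Write $\cC_{\alpha-}$ for $\cC_{\alpha-\delta}$ with small $\delta>0$.
The filtration has finitely many jumps in $(0,c]$, so
\begin{equation}\label{eq:sumofjumps}
  \dim\cO/\big(I_1+\cJ(I_1^c)\big)\ \le\ \sum_{0<\alpha\le c}\dim R^n\pi_*(\cC_{\alpha-}/\cC_\alpha).
\end{equation}

It remains to identify the summands.
Write $n-\alpha=r+\beta$ as in Theorem~\ref{thm:Steenbrink}, and put $s=\alpha-n+j=j-r-\beta$.
If $j\le r$, then $s\le0$ and $\cC_{\alpha-}^j=\cC_\alpha^j$.
If $j\ge r+1$, then $s>0$ and
\[
  E+\lfloor(s-\delta)N\rfloor=\lceil sN\rceil=(j-r)N-\lfloor\beta N\rfloor,\qquad E+\lfloor sN\rfloor=\lceil sN\rceil+E_\alpha .
\]
Hence $\cC_{\alpha-}/\cC_\alpha$ is the part in degrees $j\ge r+1$ of the Koszul complex with terms
\[
  \Omega_Y^j(\log E)\big(\lfloor\beta N\rfloor-(j-r)N\big)\big|_{E_\alpha},\qquad 0\le j\le n.
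\]
The full Koszul complex is exact by Lemma~\ref{lem:df}(a).
So the truncation has a single cohomology sheaf, in degree $r+1$.
This sheaf is isomorphic to the cokernel of the map from degree $r-1$ to degree $r$, which is $\Omega^r_\rel(\lfloor\beta N\rfloor)|_{E_\alpha}$ by Lemma~\ref{lem:df}(c).
Therefore
\[
  R^n\pi_*(\cC_{\alpha-}/\cC_\alpha)\cong H^{n-1-r}\big(E_\alpha,\Omega^r_\rel(\lfloor\beta N\rfloor)|_{E_\alpha}\big).
\]
By Theorem~\ref{thm:Steenbrink}, the right-hand side of~\eqref{eq:sumofjumps} equals $\#\{i\mid\alpha_i\le c\}$.
Dividing by $\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F_X$, $F_S$ and $F_Z$ be the distribution functions of $X_f$, $S_n$ and $Z_{I_1}$.
Propositions~\ref{prop:Frobenius} and~\ref{prop:compare} give $F_Z\le F_S$ and $F_Z\le F_X$. Thus
\[
  \dist(X_f,S_n)\le\int_\RR(F_X-F_Z)+\int_\RR(F_S-F_Z)=2\Big(\E(Z_{I_1})-\frac n2\Big).
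\]
By Proposition~\ref{prop:mean}, this is at most $n-h/\mu=\eps(f)$.

The second inequality says that $h\ge n\mu_2$, and we may assume $I_2\ne\cO$.
The Hessian $\Delta$ lies in $I_2^n$.
In the notation of~\eqref{eq:h}, the elements $(g_1')^n,\dots,(g_{n-1}')^n,\Delta$ generate a parameter ideal of colength $n^{n-1}h$ contained in $I_2^n$.
Hence $n^{n-1}h\ge e(I_2^n)=n^n\mu_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
In each case we bound $\eta(f)$ and apply Theorem~\ref{thm:upper}.

(a) The ideal $I_2$ is contained in the ideal of monomials of weighted degree at least $1-2w$.
So $\mu_2\ge(1-2w)^n/\prod_iw_i$.
Since $\mu=\prod_i(1/w_i-1)\le1/\prod_iw_i$, we get $\eta(f)\le2nw$.

(b) Let $P$ be the Newton polyhedron, let $Q=\RR_{\ge0}^n\setminus P$, and let $\mathbf 2=(2,\dots,2)$.
The ideal $I_2$ is contained in the ideal generated by the monomials $x^u$ with $u+\mathbf 2\in P$.
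Therefore $\mu_2$ is at least $n!$ times the volume of $Q\cap(\mathbf 2+\RR^n_{\ge0})$.
As $Q$ is closed under decreasing coordinates, the slabs $Q\cap\{u_i<2\}$ have total volume at most $2V_{n-1}$.
This gives $\mu_2\ge n!(V_n-2V_{n-1})$.
On the other hand, Kouchnirenko~\cite{Kou76} proved that $(x_1\partial_1f,\dots,x_n\partial_nf)$ has colength $n!V_n$, so $\mu\le n!V_n$.
Hence $\eta(f)\le2V_{n-1}/V_n$.

(c) Take a log resolution $\pi$ of $\fa$ which is an isomorphism outside the origin.
By Bertini's theorem it is adapted to $f$, with $\cO_Y(-N)=\fa^k\cO_Y$.
By Lemma~\ref{lem:df}, the critical point of $f$ is isolated and $\fa^k$ lies in the integral closure of $I_1$.
Thus $\mu\le k^ne(\fa)$.
The Leibniz rule gives $I_2\subseteq\fa^{k-2}$, so $\mu_2\ge(k-2)^ne(\fa)$.
Hence $\eta(f)\le2n/k$.
\end{proof}

\section{Limit theorems}
\label{sec:limits}

A sequence $f_1,f_2,\dots$ of singularities in $n$ variables \emph{satisfies Saito's law} if $X_{f_k}$ converges in distribution to $S_n$.

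\begin{theorem}\label{thm:limit}
For any sequence $f_1,f_2,\dots$ of singularities in $n$ variables, the following are equivalent.
\begin{enumerate}[(i)]
\item The sequence satisfies Saito's law.
\item $\mu_2(f_k)/\mu(f_k)\longrightarrow1$.
\item $h(\nabla f_k)/\mu(f_k)\longrightarrow n$.
\item There is a $\delta>0$ such that $\Prob(X_{f_k}\le c)\longrightarrow c^n/n!$ for all $0<c<\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:twosided}
Every singularity $f$ in $n$ variables satisfies
\[
  \frac{\eta(f)^{n+2}}{2\,(4n)^{n+1}(n+1)!}\ \le\ \dist(X_f,S_n)\ \le\ n\,\eta(f).
\]
\end{theorem}

The estimate behind the necessity of (ii) is isolated in Section~\ref{sec:conditions}, and the proofs are completed in Section~\ref{sec:proofs}.
We first illustrate the conditions.
Conditions (ii) and (iii) involve only colengths of ideals built from derivatives of $f_k$.
Condition (iv) shows that Saito's law on an arbitrarily short initial interval forces it on all of $(0,n)$.

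\begin{example}\label{ex:examples}
In the following families the criterion can be evaluated exactly.
\begin{enumerate}[(1)]
\item For $f=x_1^{a_1}+\dots+x_n^{a_n}$ we have $\mu=\prod_i(a_i-1)$ and $\mu_2=\prod_i(a_i-2)$.
Saito's law holds precisely when $\min_ia_i\to\infty$.

\item If all $a_i$ equal $d$, then $\eps(f)=n/(d-1)$ and $X_f$ takes values in $\frac1d\ZZ$.
The mean distance from $S_n$ to this lattice is $1/(4d)$, so $\dist(X_f,S_n)\ge1/(4d)$.
For fixed $n$, the bounds in Theorem~\ref{thm:upper} are thus optimal up to a constant factor.

\item Let $f=x^{k+2}+x^2y^k+y^M$ with $k\ge2$ and $M>k+2$.
Kouchnirenko's formula~\cite{Kou76} gives $\mu=M+k^2+k-1$.
The derivatives $f_{xx}$ and $f_{xy}$ are coprime forms of degree $k$ and $I_2\subseteq\fm^k$, so $\mu_2=k^2$.
Saito's law holds precisely when $M/k^2\to0$.
In particular, it is not enough that the Milnor number and the multiplicity of $f$ tend to infinity.

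\item Let $f_k=(x^k-y^k)^2+y^{3k}$ with $k\ge2$.
Intersecting $\partial_yf_k$ with the factors $x^{k-1}$ and $x^k-y^k$ of $\partial_xf_k$ gives $\mu=(k-1)(2k-1)+k(3k-1)$.
The initial form of $f_k$ has no triple root, so $\mu_2=(2k-2)^2$.
Hence $\mu_2/\mu\to4/5$ and Saito's law fails, although the Newton diagrams are dilates of a single one.
\end{enumerate}
\end{example}

Saito's law also determines the asymptotic Hodge numbers.
Moreover, the first bound in Theorem~\ref{thm:upper} contains no constant depending on $n$, so the number of variables may grow.

\begin{corollary}\label{cor:Eulerian}
Let $f_1,f_2,\dots$ be a sequence of singularities.
\begin{enumerate}[(a)]
\item If all $f_k$ have $n$ variables and $\mu_2(f_k)/\mu(f_k)\to1$, then
\[
  \frac{\dim\operatorname{Gr}_F^rH^{n-1}(M_{f_k})}{\mu(f_k)}\longrightarrow\frac{A(n,r)}{n!},
\]
where the Eulerian number $A(n,r)$ counts permutations of $n$ letters with $r$ descents.
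\item If $f_k$ has $n_k$ variables, $n_k\to\infty$ and $\eps(f_k)/\sqrt{n_k}\to0$, then $(X_{f_k}-n_k/2)/\sqrt{n_k/12}$ converges in distribution to the standard normal law.
\end{enumerate}
\end{corollary}

The exponents on the two sides of Theorem~\ref{thm:twosided} do not match, and we leave the following question open.

\begin{problem}
Is there a constant $c_n>0$ such that $\dist(X_f,S_n)\ge c_n\,\eps(f)$ for all singularities in $n$ variables?
\end{problem}

\subsection{Conditions from small spectral numbers}
\label{sec:conditions}

The second derivatives limit the number of spectral numbers near~$0$.

\begin{proposition}\label{prop:small}
For every singularity $f$ and $0<c\le1/3$,
\[
  \Prob(X_f\le c)\ \le\ \frac{1-\eta(f)}{(1-2c)^n}\cdot\frac{c^n}{n!}.
\]
\end{proposition}

We deduce this from an inclusion of multiplier ideals.

\begin{lemma}\label{lem:inclusion}
Let $0<c<1/2$ and $s=c/(1-2c)$. Then $\cJ(I_2^s)\subseteq\cJ(f^c)$.
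\end{lemma}

\begin{proof}
Take a common log resolution $\pi\colon Y\to B$ of $f$ and $I_2$.
Let $F$ be a prime divisor on $Y$ which meets $\pi^{-1}(0)$, and put $v=\ord_F$ and $a=1+\ord_FK_\pi$.
By~\eqref{eq:vanishing}, it suffices to show that $v(b)+a>s\,v(I_2)$ implies $v(b)+a>c\,v(f)$ for $b\in\cO$.

We claim that $v(\partial_iu)\ge v(u)-a$ for all nonzero $u\in\cO$.
At a general point of $F$, with local equation $t$, the form $du$ lies in $t^{v(u)}\Omega^1_Y(\log F)$.
Multiplying by the $dx_j$ with $j\ne i$ shows that $(\partial_iu)\,dx_1\wedge\dots\wedge dx_n$ lies in $t^{v(u)}\Omega_Y^n(\log F)$.
Since $dx_1\wedge\dots\wedge dx_n$ generates $t^a\Omega^n_Y(\log F)$, the claim follows.
Applying it twice gives $v(I_2)\ge v(f)-2a$.

If $a>c\,v(f)$, there is nothing to prove.
Otherwise $v(I_2)\ge(1-2c)\,v(f)$, and then $v(b)+a>s\,v(I_2)\ge c\,v(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
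We have $s=c/(1-2c)\le1$.
Theorem~\ref{thm:Budur}, Lemma~\ref{lem:inclusion} and Corollary~\ref{cor:colength} give, in this order,
\[
  \mu\Prob(X_f\le c)=\dim\cO/\cJ(f^c)\le\dim\cO/\cJ(I_2^s)\le\mu_2\,\frac{s^n}{n!}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:limit} and~\ref{thm:twosided} and Corollary~\ref{cor:Eulerian}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Conditions (ii) and (iii) say that $\eta(f_k)\to0$ and $\eps(f_k)\to0$, respectively.
So Theorem~\ref{thm:upper} gives (ii)~$\Rightarrow$~(iii)~$\Rightarrow$~(i).
Since $S_n$ has no atoms, (i) implies (iv) with $\delta=1$.
Assume (iv).
Proposition~\ref{prop:small} then yields
\[
  \liminf_{k\to\infty}\big(1-\eta(f_k)\big)\ge(1-2c)^n
\]
for all sufficiently small $c>0$.
Letting $c\to0$ and using $\eta(f_k)\ge0$ proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
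The upper bound is part of Theorem~\ref{thm:upper}.
Write $\eta=\eta(f)$ and let $0<c\le\eta/(4n)$.
Then $c\le1/3$ and $(1-2c)^n\ge1-\eta/2$.
Since $1-\eta\le(1-\eta/2)^2$, Proposition~\ref{prop:small} gives
\[
  \Prob(S_n\le c)-\Prob(X_f\le c)\ \ge\ \frac\eta2\cdot\frac{c^n}{n!}.
\]
Integrating over $0<c\le\eta/(4n)$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Eulerian}]
The quotient in (a) equals $\Prob(r\le n-X_{f_k}<r+1)$.
By Theorem~\ref{thm:limit} and the symmetry of $S_n$, it tends to $\Prob(r\le S_n<r+1)$.
This probability is $A(n,r)/n!$, see~\cite{Sta77}.

For (b), Theorem~\ref{thm:upper} bounds the distance between the normalized variables $(X_{f_k}-n_k/2)/\sqrt{n_k/12}$ and $(S_{n_k}-n_k/2)/\sqrt{n_k/12}$ by $\eps(f_k)\sqrt{12/n_k}$, which tends to~$0$.
The second of these converges to the normal law by the classical central limit theorem.
\end{proof}

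\end{document}
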